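\documentclass[10pt]{article}
\usepackage{amsfonts,a4wide,amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thmintro}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\codim}{\operatorname{codim}}
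\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Gal}{\operatorname{Gal}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}

\title{A tubular Runge condition for big divisors\\ with optimal growth in the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Le Fourn's tubular Runge theorem bounds the $S$-integral points on the complement of $r$ big divisors, outside a proper closed subset, under the condition $m_Y|S|<r$. Here $m_Y$ is the largest number of these divisors through a point outside a given closed subset $Y$. We show that, up to an explicit additive term, $m_Y$ can be replaced by the largest number of divisors sharing a component. For divisors intersecting properly outside $Y$ on a variety of dimension $n$, the condition becomes $|S|+225n\le r$, with no assumption on the Picard number. For the underlying height inequality this is optimal up to the value $225$, and the natural condition $|S|+n\le r$ is insufficient in every dimension $n\ge3$, even for very ample divisors with normal crossings.
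\end{abstract}

\section*{Introduction}

Among the effective methods for integral points, Runge's method stands out by its uniformity. Its height bounds depend neither on the number field $L$ nor on the set of places $S$, as long as $S$ is small compared with the number of divisors at infinity. This paper is about how small $S$ has to be.

On a curve with $r$ Galois orbits of points at infinity, the condition is $|S|<r$, by Bombieri's form of Runge's theorem \cite{Bom83}. Now let $X$ be a projective variety of dimension $n$ and $D_1,\dots,D_r$ effective divisors, of which at most $m$ pass through any point. Levin \cite{Lev08} proved that if $m|S|<r$, the integral points are finite in number when the $D_i$ are ample, and finite in number outside a proper closed subset when they are big. Le Fourn \cite{LF19} introduced a closed subset $Y$ and the largest number $m_Y$ of divisors through a point outside $Y$. For the points which avoid a tubular neighbourhood of $Y$, he obtained the same conclusions under the \emph{tubular Runge condition}
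\begin{equation}\label{eqold}
m_Y|S|<r.
\end{equation}
The three conditions come from the same count: each place of $S$ rules out the divisors to which the point is close, and one divisor must be left.

This count has been improved in several special situations. Levin \cite{Lev18} gave a version of the method suited to combination with other techniques, and Box and Le Fourn \cite{BL20} used the intersection graph of the theta divisors on $A_2(2)$. For $|S|=1$, Levin and Wang \cite{LW17} and Garcia-Fritz and Pasten \cite{GP23} treat $n$ divisors under further hypotheses, in particular by using sections which vanish on their intersection. Linear forms in logarithms can save one divisor per place, given suitable units \cite{Lev14,LF20} or on abelian varieties \cite{Mel26}, but the bounds then depend on $(L,S)$. So do the bounds deduced from Vojta's conjecture (see the introduction of \cite{Mel26}, which reports an announced proof). Finally, when the $D_i$ are linearly equivalent, integral points give points of multiplicative rank at most $|S|-1$ in a torus of dimension $r-1$. Habegger's bounded height theorem \cite{Hab09} then applies outside the anomalous locus as soon as
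\begin{equation}\label{eqguess}
|S|+n\le r.
\end{equation}
This suggests that the right condition is additive. For general big divisors, however, there are no units and no torus.

Let $e_Y\le m_Y$ be the largest number of the $D_i$ sharing a component not contained in $Y$. Thus $e_Y=1$ for distinct prime divisors. Our main result is the following.

\begin{thmintro}[Simplified version of Theorem \ref{thmmain}]
Let $D_1,\dots,D_r$ be effective big divisors on a smooth projective variety $X$ of dimension $n$ over a number field, and let $\Vcal$ be a tubular neighbourhood of $Y$. Consider all the pairs $(L,S)$ such that
\[
e_Y|S|+36\,e_Ym_Y^2\,n\le r,
\]
or, if the $D_i$ are in general position outside $Y$, such that
\[
|S|+225\,n\le r.
\]
Outside a proper closed subset of $X$, the union over these pairs of the sets of $S$-integral points of $X\setminus\bigcup_iD_i$ which do not belong to $\Vcal$ is finite and effectively computable.
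\end{thmintro}

We deduce this from a height inequality, which bounds the height of any point linearly in terms of its failure to be integral and its proximity to $Y$. For this inequality we also have results in the opposite direction.

\begin{thmintro}[Consequence of Theorems \ref{thmmain} and \ref{thmopt}]
For $n\ge2$, let $c(n)$ be the least integer such that the height inequality holds for all big divisors in general position on smooth projective varieties of dimension $n$ as soon as $|S|+c(n)\le r$. Then
\[
2n-2\le c(n)\le 225n.
\]
The lower bound is given by very ample divisors with normal crossings. In particular \eqref{eqguess} does not imply the height inequality when $n\ge3$.
\end{thmintro}

The coefficient $e_Y$ of $|S|$ is optimal as well. We do not determine $c(n)$ exactly. For divisors with $e_Y=1$ which are not in general position, we locate the best additive term only between a multiple of $m_Yn$ and a multiple of $m_Y^2n$.

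The principle of the proof is to keep all the divisors. At a place of $S$, the local heights of the point relative to $D_1,\dots,D_r$ define a direction in $\R^r$. We only discard the divisors on a blow-up of $X$ which correspond to that direction, and we must show that what remains of the boundary is big. This amounts to imposing $|S|$ families of vanishing conditions on the sections of a divisor $\sum_ia_iD_i$. A fixed point argument provides weights $a_i$ for which each family lives in codimension two and has a cost of second order. Merely adding up the costs would lose a factor $n$. As in the Lov\'asz local lemma, we therefore estimate the cost of each family when all the others are already imposed.

Section \ref{secnot} fixes the notations. Section \ref{secvol} proves the inequality on volumes which controls the costs. Section \ref{seckey} contains the key geometric result (Proposition \ref{propkey}). The main theorem is stated, discussed and proved in section \ref{secmain}. Section \ref{secopt} gives a converse to Runge's method on curves and deduces the optimality results from it.

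\section{Notations and preliminary notions}\label{secnot}

\begin{itemize}
\item $K$ is a number field. For a finite extension $L/K$ and a place $w\in M_L$, we put $\nu_w=[L_w:\Q_w]/[L:\Q]$.
\item An \emph{$M_K$-constant} is a family $(c_v)_{v\in M_K}$ of real numbers, almost all zero. We write $c_w=c_v$ if $w|v$.
\item $X$ is a normal, geometrically integral, projective variety of dimension $n\ge1$ over $K$, and $h\ge0$ is a height attached to an ample divisor.
\item $Y\subsetneq X$ is a closed subscheme, possibly empty. The divisors $D_1,\dots,D_r$ are effective and Cartier, and $D=\sum_iD_i$.
\item $\Delta=\{a\in\R^r_{\ge0}:\sum_ia_i=1\}$ is the standard simplex, with vertices $\mathbf 1_1,\dots,\mathbf 1_r$. We write $|x|=\sum_i|x_i|$ and $D_a=\sum_ia_iD_i$.
\end{itemize}

To a proper closed subscheme $Z$ we attach local heights $\lambda_{Z,w}\ge0$ as in \cite{Sil87}. Up to $M_K$-constants they are functorial, additive on divisors, and turn intersections into minima. If $\Supp Z\subset\Supp Z'$, then $\lambda_{Z,w}\le C\lambda_{Z',w}+c_w$ for a real number $C$ and an $M_K$-constant $(c_v)$. For $P\in X(L)$ outside $D\cup Y$ and a finite set $S\subset M_L$, we put
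\[
h_Y(P)=\sum_{w\in M_L}\nu_w\lambda_{Y,w}(P),\qquad N_S(P)=\sum_{w\in M_L\setminus S}\nu_w\lambda_{D,w}(P).
\]

Given an $M_K$-constant, we call $P$ \emph{$S$-integral} if $\lambda_{D,w}(P)\le c_w$ for all $w\notin S$. This covers the integral points of any fixed model. A point does not belong to a \emph{tubular neighbourhood} $\Vcal$ of $Y$, in the sense of \cite[\S2]{LF19}, when $\lambda_{Y,w}(P)$ is bounded at every place by an $M_K$-constant determined by $\Vcal$. Hence $N_S$ and $h_Y$ are bounded on the $S$-integral points outside $\Vcal$, independently of $(L,S)$.

\begin{defi}\label{defme}
The following notions are taken over $\Kb$.
\begin{itemize}
\item A set $I\subset\{1,\dots,r\}$ is \emph{admissible} if $\bigcap_{i\in I}\Supp D_i\not\subset Y$. A vector of $\R^r_{\ge0}$ is admissible if its support is.
\item $m_Y$ is the least positive integer bounding the size of the admissible sets.
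\item $e_Y$ is the least positive integer such that every component common to $e_Y+1$ of the $D_i$ lies in $Y$.
\item The $D_i$ \emph{intersect properly outside $Y$} if, at every point of $X\setminus Y$, the local equations of those passing through the point form a regular sequence. This implies $e_Y=1$. If $X\setminus Y$ is Cohen--Macaulay, it means that the $D_i$ are in general position there.
\end{itemize}
\end{defi}

\section{Volumes and mobile divisors}\label{secvol}

Let $X'$ be a smooth projective variety of dimension $n$ over $\Kb$. For an $\R$-divisor $M$, put
\[
\Lcal(M)=\{f\in\Kb(X'):\div f+M\ge0\},\qquad \vol(M)=\lim_{N\to\infty}\frac{n!}{N^n}\dim\Lcal(NM).
\]
By convention the zero function satisfies every inequality of this kind. The volume is a continuous function of the numerical class, homogeneous of degree $n$, and positive exactly on the big cone. On this cone $\vol^{1/n}$ is concave (see \cite{Laz04}, and \cite{FKL16} for real coefficients), and $\vol$ is of class $C^1$ \cite[Theorem A]{BFJ09}. For $M$ big we can thus define
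\[
\mu_M(A)=\frac{d}{dt}\Big|_{t=0}\log\vol(M+tA).
\]
This linear form depends continuously on $M$, is nonnegative on effective divisors, and satisfies $\mu_M(M)=n$. It is therefore positive on big divisors. By concavity,
\begin{equation}\label{eqconc}
\vol(M-A)\le\vol(M)\exp(-\mu_M(A)).
\end{equation}

We call an $\R$-divisor \emph{mobile} if it is a nonnegative combination of effective divisors whose complete linear systems have no fixed component. We write
\[
\Box(M;F,G)=\vol(M)-\vol(M-F)-\vol(M-G)+\vol(M-F-G).
\]

\begin{lem}\label{lembox}
Let $M$ be any $\R$-divisor and $F$ an effective one.

$(a)$ If $G$ is effective and has no component in common with $F$, the codimension of the subspace $\Lcal(N(M-F))+\Lcal(N(M-G))$ in $\Lcal(NM)$ is $\Box(M;F,G)N^n/n!+o(N^n)$.

$(b)$ If $G$ is mobile, then $\Box(M;F,G)\ge0$.
\end{lem}

\begin{proof}
In $(a)$, the two summands intersect in $\Lcal(N(M-F-G))$. In $(b)$, the divisor $G$ is $\R$-linearly equivalent to an effective divisor with no component in common with $F$, and $(a)$ applies.
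\end{proof}

The next result says that vanishing in codimension two has a cost of second order, whatever the big divisor $M$ is. It is an analogue of Fenchel's classical inequality for mixed volumes.

\begin{prop}\label{propfenchel}
If $M$ is big and $A,B$ are mobile, then $\Box(M;A,B)\le2\mu_M(A)\mu_M(B)\vol(M)$.
\end{prop}

\begin{proof}
The function $f(x,y)=\vol(M-xA-yB)$ on $\R^2$ is continuous, log-concave, of polynomial growth, and nonincreasing in each variable. It is convex in each variable, by Lemma \ref{lembox} $(b)$ with $F=G$ a multiple of $A$ or of $B$. Write $f_{ij}=f(i,j)$. Convexity gives $f_{00}-f_{10}\le\mu_M(A)f_{00}$ and $f_{00}-f_{01}\le\mu_M(B)f_{00}$. So it suffices to prove
\begin{equation}\label{eqf}
f_{00}-f_{10}-f_{01}+f_{11}\le2(f_{00}-f_{10})(f_{00}-f_{01})/f_{00}.
\end{equation}
Convolution with a Gaussian preserves the listed properties of $f$ (log-concavity by \cite{Pre73}). By approximation we may thus assume that $f$ is smooth and positive.

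The Hessian of $-\log f$ is positive semidefinite and $f_{xx},f_{yy}\ge0$, so
\[
(f_xf_y-ff_{xy})^2\le(f_x^2-ff_{xx})(f_y^2-ff_{yy})\le f_x^2f_y^2.
\]
As $f_xf_y\ge0$, we get $ff_{xy}\le2f_xf_y$, that is $(1/f)_{xy}\ge0$. Integration over the unit square gives $1/f_{11}\ge1/f_{10}+1/f_{01}-1/f_{00}$. Normalise $f_{00}=1$ and write $f_{10}=1-\alpha$, $f_{01}=1-\beta$ with $\alpha,\beta\in[0,1)$. The left side of \eqref{eqf} is then at most
\[
\alpha+\beta-1+\frac{(1-\alpha)(1-\beta)}{1-\alpha\beta}=\alpha\beta\,\frac{2-\alpha-\beta}{1-\alpha\beta}\le2\alpha\beta.\qedhere
\]
\end{proof}

\section{Key results}\label{seckey}

In this section we work over $\Kb$. We assume that each $D_i$ is big and that $|D_i|$ has no fixed component. We fix integers $m\ge m_Y$, $e\ge e_Y$ and $s\ge1$, and put $k=r-es$. Let $\pi:X'\to X$ be a birational morphism with $X'$ smooth and projective. We keep the notations $D_i$ and $D_a$ for the pullbacks to $X'$.

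The \emph{type} of a prime divisor $E$ of $X'$ is $\tau(E)=(\ord_ED_1,\dots,\ord_ED_r)$. We say that a component $E$ of $\pi^*D$ is \emph{close to} $v\in\R^r_{\ge0}$ if $\pi(E)\not\subset Y$ and, for some $\theta_E>0$,
\begin{equation}\label{eqclose}
\theta_E\,v\le\tau(E)\le1.01\,\theta_E\,v\quad\text{coordinatewise}.
\end{equation}

\begin{prop}[Key proposition]\label{propkey}
Assume one of the following conditions:
\begin{itemize}
\item[$(i)$] $k\ge36\,em^2n$;
\item[$(ii)$] $k\ge6\,em\sqrt{ns}$;
\item[$(iii)$] the $D_i$ intersect properly outside $Y$, $e=1$ and $k\ge225\,n$;
\item[$(iv)$] $r>ms$.
\end{itemize}
Then for all admissible vectors $v_1,\dots,v_s$, the sum of the components of $\pi^*D$ which are close to none of the $v_j$ is big.
\end{prop}

Fix $v_1,\dots,v_s$. Distribute the components which are close to some $v_j$ into disjoint sets $\Ecal_1,\dots,\Ecal_s$, those of $\Ecal_j$ being close to $v_j$. For $a\in\Delta$, put
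\[
F_j(a)=\sum_{E\in\Ecal_j}\ord_E(D_a)E,\qquad F(a)=\sum_{j=1}^sF_j(a).
\]
It suffices to find $a$ such that $D_a-F(a)$ is big. If $a\cdot v_j=0$, then $F_j(a)=0$. Otherwise we put
\[
p_j(a)=\Big(\frac{a_iv_{j,i}}{a\cdot v_j}\Big)_{1\le i\le r}\in\Delta.
\]
The proof needs three lemmas. The first says that most sections vanish along a given intersection of codimension at least two.

\begin{lem}\label{lemideal}
Let $a\in\Delta$ and let $M\le D_a$ be a big $\R$-divisor on $X'$. Let $i,l_1,\dots,l_e$ be distinct indices and $x,y_1,\dots,y_e>0$. There are subspaces $W_N\subset\Lcal(NM)$ with
\[
\limsup_{N\to\infty}\frac{\codim W_N}{\dim\Lcal(NM)}\le2x\,\mu_M(D_i)\sum_{c=1}^ey_c\,\mu_M(D_{l_c})
\]
and with the following property. Every $f\in W_N$ has decompositions $f=f_c+g_c$ in $\Lcal(NM)$, for $1\le c\le e$, such that on $X\setminus Y$
\[
\div(f_1\cdots f_e)+eND_a\ge NxD_i,\qquad\div g_c+ND_a\ge Ny_cD_{l_c}.
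\]
\end{lem}

\begin{proof}
Let $\widetilde D_l$ be $\pi^*D_l$ minus the fixed part of $|\pi^*D_l|$. This fixed part is exceptional. So $\widetilde D_l$ is mobile, $\pi_*\widetilde D_l=D_l$ and $\mu_M(\widetilde D_l)\le\mu_M(D_l)$.

Remove from $D_i$ its components contained in $Y$. None of the remaining components lies in all the $D_{l_c}$. The strict transform of what is left can therefore be written $A_1+\dots+A_e$, where $0\le A_c\le\widetilde D_i$ and $A_c$ has no component in common with $\widetilde D_{l_c}$. Put
\[
W_N=\bigcap_{c=1}^e\Big(\Lcal(N(M-xA_c))+\Lcal(N(M-y_c\widetilde D_{l_c}))\Big).
\]
Pushing forward to $X$ gives the two inequalities of divisors. By Lemma \ref{lembox} $(b)$,
\[
\Box(M;x\widetilde D_i,y_c\widetilde D_{l_c})-\Box(M;xA_c,y_c\widetilde D_{l_c})=\Box(M-xA_c;x(\widetilde D_i-A_c),y_c\widetilde D_{l_c})\ge0.
\]
The bound on the codimension now follows from Lemma \ref{lembox} $(a)$ and Proposition \ref{propfenchel}.
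\end{proof}

The second lemma bounds the cost of one family of conditions in the presence of the others. It requires that no small set of coordinates of $p_j(a)$ dominates, which we express in two ways.

\begin{defi}
Let $p\in\Delta$ and $q\in\R^r_{\ge0}$.

The pair $(p,q)$ is \emph{tied} if the maximum of the $p_i$ is attained by at least $e+1$ indices, $q$ is supported on the indices attaining it, and $|q|=e$.

The pair $(p,q)$ is \emph{balanced} if $\max_ip_i\le1/2$ and $q$ lies in the convex hull of $p$ and of the vertices $\mathbf 1_i$ with $p_i=1/2$.
\end{defi}

\begin{lem}\label{lemcost}
Let $a\in\Delta$ and $t\in[0,1]$ be such that $M=D_a-tF(a)$ is big. Put $\delta_i=a_i\mu_M(D_i)$ and $\delta_*=\max_i\delta_i$. Let $j$ satisfy $a\cdot v_j>0$, and put
\[
\eps_j=1-\vol(M-0.98F_j(a))/\vol(M).
\]

$(a)$ If $(p_j(a),q)$ is tied, then $\eps_j\le8em^2\,\delta_*\,(q\cdot\delta)$.

$(b)$ If $(p_j(a),q)$ is balanced and the $D_i$ intersect properly outside $Y$, then $\eps_j\le54\,\delta_*\,(q\cdot\delta)$.
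\end{lem}

\begin{proof}
Write $v=v_j$, $p=p_j(a)$ and $T=a\cdot v$. For $E\in\Ecal_j$, \eqref{eqclose} gives $(t+0.98)\ord_ED_a\le1.9998\,\theta_ET$. So $f\in\Lcal(NM)$ belongs to $\Lcal(N(M-0.98F_j(a)))$ as soon as
\begin{equation}\label{eqcrit}
\ord_Ef+N\ord_ED_a\ge1.9998\,N\theta_ET\quad\text{for all }E\in\Ecal_j.
\end{equation}

$(a)$ Among the indices where $p$ is maximal, choose $i$ with $\delta_i$ minimal, and $e$ other indices $l_1,\dots,l_e$. Then $e\delta_i\le q\cdot\delta$. As $v$ is admissible, $a_iv_i=a_{l_c}v_{l_c}\ge T/m$. Apply Lemma \ref{lemideal} with $x=2ema_i$ and $y_c=2ma_{l_c}$.

Let $f\in W_N$ and $E\in\Ecal_j$. The inequalities of Lemma \ref{lemideal} are between $\R$-Cartier divisors and $\pi(E)\not\subset Y$, so they can be pulled back to the generic point of $E$. They show that the left side of \eqref{eqcrit} is at least $2N\theta_ET$ for every $g_c$, and for at least one $f_c$. Hence $f$ satisfies \eqref{eqcrit}. It follows that
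\[
\eps_j\le2\cdot2em\delta_i\cdot2em\delta_*\le8em^2\,\delta_*\,(q\cdot\delta).
\]

$(b)$ Let $I$ be the support of $p$, and let $\Xi$ be the set of scheme-theoretic points of $\bigcap_{i\in I}D_i$ outside $Y$. At $\xi\in\Xi$, choose local equations $u_1,\dots,u_r$ of the $D_i$. For $f\in\Lcal(NM)$, the function $\sigma_f=f\prod_iu_i^{\lceil Na_i\rceil}$ lies in $\Ocal_{X,\xi}$ by normality.

Call $\Ncal\subset\N^I$ \emph{saturated} if $\Ncal+\N^I\subset\Ncal$. For such a set, let $W(\Ncal)$ be the space of $f\in\Lcal(NM)$ such that, at every $\xi\in\Xi$, the function $\sigma_f$ lies in the ideal $(u^b:b\in\Ncal)$. By a lemma of Autissier \cite[\S3]{Aut11}, for a regular sequence in a noetherian local ring, the ideals attached to two saturated sets intersect in the ideal attached to their intersection. Thus $W(\Ncal)\cap W(\Ncal')=W(\Ncal\cap\Ncal')$.

List the $b\in\N^I$ with $\sum_{i\in I}v_ib_i<2NT$ as $b^1,\dots,b^R$, in nondecreasing order of this sum. The sets $\Ncal_c=\N^I\setminus\{b^1,\dots,b^c\}$ are saturated. Put $d_c=\dim W(\Ncal_{c-1})/W(\Ncal_c)$.

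For $E\in\Ecal_j$, the generic point of $\pi(E)$ is in $\Xi$. So every $f\in W(\Ncal_R)$ has $\ord_E\sigma_f\ge2N\theta_ET$, which implies \eqref{eqcrit} for large $N$. Therefore
\begin{equation}\label{eqmass}
\sum_{c=1}^Rd_c\ge(\eps_j+o(1))\dim\Lcal(NM).
\end{equation}
Next, let $\Ncal$ be saturated, and filter $W(\Ncal)$ by the spaces $W(\Ncal)\cap W(\Ncal_c)=W(\Ncal\cap\Ncal_c)$. The $c$-th quotient has dimension at most $d_c$, and it vanishes if $b^c\notin\Ncal$. Hence
\begin{equation}\label{eqsat}
\sum_{c\,:\,b^c\notin\Ncal}d_c\le\codim W(\Ncal).
\end{equation}

Consider the measure giving mass $d_c/\dim\Lcal(NM)$ to the point $(b^c_i/(Na_i))_{i\in I}$. It has total mass at most $1$ and is supported on the compact set $\{z\in\R^I_{\ge0}:p\cdot z\le2\}$. Let $\omega$ be a weak limit along a sequence $N\to\infty$. By \eqref{eqmass}, its mass is at least $\eps_j$.

Let $i\ne l$ in $I$ and $x,y>0$. Take $\Ncal=\{b:b_i\ge\lfloor Nxa_i\rfloor\text{ or }b_l\ge\lfloor Nya_l\rfloor\}$. Then $W(\Ncal)$ contains the space given by Lemma \ref{lemideal} for $e=1$ and the parameters $xa_i$, $ya_l$. By \eqref{eqsat},
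\[
\omega\{z:z_i<x,\ z_l<y\}\le2xy\,\delta_i\delta_l.
\]
Integration over $(x,y)\in[0,6]^2$ gives
\begin{equation}\label{eqpair}
\int(6-z_i)^+(6-z_l)^+\,d\omega\le648\,\delta_i\delta_l.
\end{equation}

Finally, cut $\R/\Z$ into half-open arcs of lengths $p_i$. Let $\kappa_{il}$ be the measure of the set of points of the $i$-th arc whose antipode is in the $l$-th arc. This is a probability distribution on $I^2$ with both marginals equal to $p$, and $\kappa_{ii}=0$ since $p_i\le1/2$. We have $(6-z_i)^+(6-z_l)^+\ge6(6-z_i-z_l)$. So on the support of $\omega$,
\[
\sum_{i,l}\kappa_{il}(6-z_i)^+(6-z_l)^+\ge6(6-2\,p\cdot z)\ge12.
\]
With \eqref{eqpair}, this yields $\eps_j\le54\sum_{i,l}\kappa_{il}\delta_i\delta_l$. The last sum is at most $\delta_*(p\cdot\delta)$. If $p_i=1/2$, every pair in the support of $\kappa$ contains $i$, so the sum is also at most $\delta_*\delta_i$. Hence it is at most $\delta_*(q\cdot\delta)$.
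\end{proof}

The third lemma chooses the weights. The idea of choosing the weights of the divisors by a fixed point theorem appears in \cite{Aut09}, for a different purpose.

\begin{lem}\label{lemweights}
Assume $k>0$. Let $d:\Delta\to\Delta$ be continuous, with $d_i(a)>0$ if and only if $a_i>0$. Then there are $a\in\Delta$ and vectors $q_j$, for $j\in J=\{j:a\cdot v_j>0\}$, such that all the pairs $(p_j(a),q_j)$ are tied and
\begin{equation}\label{eqweights}
kd_i(a)+\sum_{j\in J}q_{j,i}\le1\qquad(1\le i\le r).
\end{equation}
If $e=1$, the same holds with ``balanced'' in place of ``tied''.
\end{lem}

\begin{proof}
Let $0<\eta<1/2$. We define a continuous map $q^\eta:\Delta\to[0,1]^r$. In the tied case, put
\[
y_i(p)=\Big(1-\frac1\eta\Big(1-\frac{p_i}{\max_lp_l}\Big)\Big)^+,\qquad q^\eta(p)=\min\Big(1,\frac e{|y(p)|}\Big)\,y(p).
\]
In the balanced case, put
\[
q^\eta(p)=p+\sum_i\min\Big(1,\frac{(p_i-1/2)^+}\eta\Big)(\mathbf 1_i-p),
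\]
where at most one term of the sum is nonzero. In both cases $|q^\eta(p)|\le e$, and $p_i=0$ implies $q^\eta_i(p)=0$.

Define $p_j^\eta(a)$ like $p_j(a)$, but with $v_{j,i}+\eta$ in place of $v_{j,i}$. It is continuous on all of $\Delta$. Put
\[
\Psi(a)=kd(a)+\sum_{j=1}^sq^\eta(p_j^\eta(a)),
\]
so that $0<|\Psi(a)|\le k+es=r$. The continuous map $\Psi/|\Psi|$ sends each face of $\Delta$ into itself. It is therefore surjective, by a standard consequence of Brouwer's theorem. Let $a^\eta$ be a preimage of the barycentre. Then $0<\Psi_i(a^\eta)\le1$ for all $i$. Hence $a^\eta_i>0$ and $d_i(a^\eta)>0$. It follows that, for $p=p^\eta_j(a^\eta)$, every coordinate of $q^\eta(p)$ is less than $1$.

In the tied case, $y(p)$ has a coordinate equal to $1$, so this forces $|y(p)|>e$. Thus $|q^\eta(p)|=e$, the support of $q^\eta(p)$ has at least $e+1$ elements, and $p_i>(1-\eta)\max_lp_l$ on this support. In the balanced case, it forces $\max_ip_i<1/2+\eta$. Moreover $q^\eta(p)$ is equal to $p$, or lies on a segment $[p,\mathbf 1_i]$ with $p_i>1/2$.

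Let $\eta\to0$ along a sequence on which these supports and indices are constant, and on which $a^\eta$ and the $q^\eta(p_j^\eta(a^\eta))$ converge. Call the limits $a$ and $q_j$. For $j\in J$ we have $p_j^\eta(a^\eta)\to p_j(a)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propkey}]
In case $(iv)$, some index $i$ lies in the support of no $v_j$, and $a=\mathbf 1_i$ works. If $(ii)$ holds and $s\le36n$, then $k\ge ms$, so $(iv)$ holds. We may thus assume $(i)$, or $(iii)$, or $(ii)$ with $s>36n$.

For $a\in\Delta$, consider the function $t\mapsto t^n\vol(D_a-tF(a))$ on $[0,1]$. It is positive for small $t>0$ because $D_a$ is big, and its logarithm is strictly concave on the interval where it is positive. So it attains its maximum at a unique point $t(a)$. By uniqueness and compactness, $t(a)$ is continuous in $a$. The divisor $M=D_a-t(a)F(a)$ is big, and differentiation gives
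\begin{equation}\label{eqstop}
t(a)\,\mu_M(F(a))\le n,\quad\text{with equality if }t(a)<1.
\end{equation}
The numbers $\delta_i(a)=a_i\mu_M(D_i)$ are continuous in $a$, and positive exactly when $a_i>0$. Their sum is
\[
|\delta(a)|=\mu_M(D_a)=n+t(a)\mu_M(F(a))\le2n.
\]

Apply Lemma \ref{lemweights} to $d=\delta/|\delta|$, in its balanced form in case $(iii)$ and in its tied form otherwise. Fix the resulting $a$. By \eqref{eqweights},
\[
\delta_*\le2n/k,\qquad\sum_{j\in J}q_j\cdot\delta\le2n.
\]
Put $\gamma=54$ in case $(iii)$ and $\gamma=8em^2$ otherwise. Since $q_j\cdot\delta\le e\delta_*$, Lemma \ref{lemcost} gives
\[
\eps_j\le\eps_*:=\frac{4\gamma en^2}{k^2},\qquad\sum_{j\in J}\eps_j\le\min\Big(\frac{4\gamma n^2}k,\ s\eps_*\Big).
\]
In cases $(i)$ and $(ii)$ we find $\eps_*\le32/36^2<0.025$ and $\sum_j\eps_j\le8n/9$. In case $(iii)$ we find $\eps_*\le216/225^2<0.005$ and $\sum_j\eps_j\le0.96\,n$.

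By \eqref{eqconc}, $0.98\,\mu_M(F_j(a))\le-\log(1-\eps_j)\le\eps_j/(1-\eps_*)$. In every case,
\[
\mu_M(F(a))\le\frac{\sum_{j\in J}\eps_j}{0.98\,(1-\eps_*)}<n.
\]
By \eqref{eqstop} this forces $t(a)=1$. So $D_a-F(a)=M$ is big.
\end{proof}

\section{The main result: an additive tubular Runge theorem}\label{secmain}

We label the hypotheses and results as in \cite[\S5]{LF19}, to make the comparison easy.

\begin{thm}\label{thmmain}
\hspace*{\fill}

\textbf{(H0)} Let $X$ be a normal projective variety of dimension $n$ over a number field $K$, and let $K'/K$ be a finite Galois extension.

\textbf{(H1)} Let $D_1,\dots,D_r$ be effective Cartier divisors on $X_{K'}$, permuted by $\Gal(K'/K)$ through an action on the indices. Assume that each $D_i$ is either ample, or big with $\Q$-Cartier geometric components. For $L/K$ finite, let $r_L$ be the number of orbits under $\Gal(K'L/L)$.

\textbf{(H2)} Let $Y\subsetneq X$ be a closed subscheme, and let $m_Y$ and $e_Y$ be as in Definition \ref{defme}.

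\textbf{(ARC)} A pair $(L,S)$, with $S\subset M_L$ finite and nonempty, satisfies the \textbf{additive Runge condition} if one of the following holds:
\begin{itemize}
\item[$(i)$] $e_Y|S|+36\,e_Ym_Y^2\,n\le r_L$;
\item[$(ii)$] $e_Y|S|+6\,e_Ym_Y\sqrt{n|S|}\le r_L$;
\item[$(iii)$] the $D_i$ intersect properly outside $Y$, and $|S|+225\,n\le r_L$;
\item[$(iv)$] $m_Y|S|<r_L$.
\end{itemize}

Then there are a proper closed subset $Z\supset D\cup Y$ of $X$ and a constant $C$, both effectively computable, with the following properties.

\textbf{(R1)} For every pair $(L,S)$ satisfying \textbf{(ARC)} and every $P\in X(L)$ outside $Z$,
\begin{equation}\label{eqmain}
h(P)\le C\,\big(1+h_Y(P)+N_S(P)\big).
\end{equation}

\textbf{(R2)} For every tubular neighbourhood $\Vcal$ of $Y$, the set
\[
\bigcup_{(L,S)}\{P\in X(L)\setminus Z:\ P\text{ is $S$-integral and }P\notin\Vcal\}
\]
is finite. The union is over the pairs satisfying \textbf{(ARC)} for which $S$ contains the archimedean places, and integrality refers to a fixed $M_K$-constant.
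\end{thm}

\begin{rem}
$(a)$ Condition $(iv)$ is Le Fourn's, and the other three are new. For instance, if $e_Y=1$ and $m_Y\ge2$, then $(ii)$ is weaker than $(iv)$ as soon as $|S|\ge144n$. Some threshold of order $n$ is unavoidable, by Theorem \ref{thmopt} $(b)$. Nothing is gained when $e_Y=m_Y$.

$(b)$ The assumption on components in \textbf{(H1)} is automatic if $X$ is smooth or has quotient singularities, or if the $D_i$ are geometrically irreducible. For arbitrary big Cartier divisors, one applies the theorem on a resolution of $X$. This does not change $m_Y$, but $e_Y$ must be computed on the resolution. In this way \textbf{(R2)} contains the statement of \cite{LF19} for big divisors.

$(c)$ In \textbf{(R1)}, the set $S$ need not contain the archimedean places and $[L:\Q]$ is arbitrary. The inequality bounds the height of all the points outside $Z$ with $h_Y(P)+N_S(P)\le h(P)/(2C)$. Both integrality and the tubular hypothesis may therefore fail by a fixed proportion of the height.
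\end{rem}

\begin{proof}[Proof of Theorem \ref{thmmain}]
Under the hypotheses of \textbf{(R2)}, $h_Y$ and $N_S$ are bounded and $[L:\Q]\le2|S|\le2r$. So \textbf{(R2)} follows from \textbf{(R1)} and Northcott's theorem. We prove \textbf{(R1)}.

\medskip
\emph{Reductions.} First multiply all the $D_i$ by an integer such that the ample ones become very ample. Then subtract from each the fixed part of its complete linear system, and multiply again by a common integer to get Cartier divisors, as \textbf{(H1)} allows. The new divisors are effective, big and permuted by the Galois group. Their linear systems have no fixed component, and their supports have not grown.

There are finitely many possibilities for $s=|S|$ and for $K'\cap L$, so we fix both. We replace $K$ by $K'\cap L$, and the divisors by their sums over the $r_L$ orbits.

After these operations, an intersection of $u$ new divisors lies in a union of intersections of $u$ original divisors. So $m_Y$ and $e_Y$ do not increase. Proper intersection outside $Y$ is preserved too: $u$ elements of the maximal ideal of a noetherian local ring form a regular sequence if and only if the depth is at least $u$ at every point of their zero set. Finally, the new $N_S$ is at most a constant times the old one, up to $O(1)$.

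We may thus assume that the $D_i$ are defined over $K$ and that the hypotheses of Proposition \ref{propkey} hold, with $m$ and $e$ the original values of $m_Y$ and $e_Y$. Write $\lambda_w(P)=(\lambda_{D_i,w}(P))_i$, and take $\lambda_{D,w}=|\lambda_w|$. Choose an integer $C_0\ge1$ with
\[
\sum_w\nu_w|\lambda_w(P)|\le C_0(1+h(P)).
\]
Let $\Sigma$ be the compact set of admissible vectors $v$ with $|v|\le1$.

\medskip
\emph{One inequality for each point of $\Sigma^s$.} Let $(v_1,\dots,v_s)\in\Sigma^s$, and let $I_j$ be the support of $v_j$. For $i,l\in I_j$, choose a rational number $\rho_{jil}$ between $v_{j,i}/v_{j,l}$ and $1.01\,v_{j,i}/v_{j,l}$. On $\R^r_{\ge0}$, put
\[
\varphi(x)=\min_{1\le j\le s}\Big(\sum_{i\notin I_j}x_i+\sum_{i,l\in I_j}(x_i-\rho_{jil}\,x_l)^+\Big).
\]
This function is nonnegative, homogeneous and Lipschitz, and it vanishes at each $v_j$. If $x\ne0$ and $\varphi(x)=0$, then $\theta v_j\le x\le1.01\,\theta v_j$ for some $j$ and some $\theta>0$.

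Suppose that the difference of two $\Q$-divisors on a smooth variety has disjoint positive and negative parts. Then the maximum and minimum of their local heights are local heights for their coefficientwise maximum and minimum \cite[Ch.~10, \S3]{Lan83}. Disjointness can be achieved by blowing up, and it persists under pullback. Over a finite extension of $K$, we can therefore choose a resolution $\pi:X'\to X$ on which $\varphi(\lambda_w)$ is a local height for the effective $\Q$-divisor
\[
\Phi=\sum_E\varphi(\tau(E))\,E,
\]
and on which $Y'=\pi^{-1}(Y)$ is a divisor.

A component of $\pi^*D$ which is close to none of the $v_j$ is a component of $\Phi+Y'$. So $\Phi+Y'$ is big, by Proposition \ref{propkey}. Some multiple of it, minus the pullback of the ample divisor defining $h$, is then linearly equivalent to an effective divisor. This gives an integer $C_\varphi\ge1$ and a proper closed subset $Z_\varphi\supset D\cup Y$ such that
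\begin{equation}\label{eqphi}
h(P)\le C_\varphi\Big(1+h_Y(P)+\sum_{w\in M_L}\nu_w\,\varphi(\lambda_w(P))\Big)
\end{equation}
for all $L$ and all $P\in X(L)\setminus Z_\varphi$. The sum can be computed over $L$, because $\lambda_w(P)$ only depends on the restriction of $w$ to $L$.

The set $U_\varphi$ of $(v'_1,\dots,v'_s)\in\Sigma^s$ with $\varphi(v'_j)<1/(2C_0C_\varphi)$ for all $j$ is an open neighbourhood of $(v_1,\dots,v_s)$. Finitely many such sets cover $\Sigma^s$. Let $Z$ be the union of the corresponding $Z_\varphi$ and of their conjugates.

\medskip
\emph{Conclusion.} There are a real number $C_1$ and a nonnegative $M_K$-constant such that $\min_{i\in I}\lambda_{D_i,w}\le C_1\lambda_{Y,w}+c_w$ for every set $I$ which is not admissible. Let $P\in X(L)\setminus Z$ and $w\in S$. Replace by $0$ the coordinates of $\lambda_w(P)$ which are at most $C_1\lambda_{Y,w}(P)+c_w$. The resulting vector is admissible. Hence
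\[
\lambda_w(P)=|\lambda_w(P)|\,v'_w+x_w,\qquad v'_w\in\Sigma,\quad|x_w|\le r\big(C_1\lambda_{Y,w}(P)+c_w\big).
\]
Choose $\varphi$ in our finite family with $(v'_w)_{w\in S}\in U_\varphi$. By homogeneity and the Lipschitz property,
\[
\sum_{w\in M_L}\nu_w\,\varphi(\lambda_w(P))\le\frac{1+h(P)}{2C_\varphi}+O\big(1+h_Y(P)+N_S(P)\big),
\]
uniformly in $L$, $S$ and $P$. With \eqref{eqphi}, this proves \eqref{eqmain}.

\medskip
\emph{Effectivity.} As in \cite{Lev08}, we regard resolutions and spaces of sections as computable. The functions $\varphi$ form a countable family. For each of them, a nonzero section witnessing bigness yields $C_\varphi$ and $Z_\varphi$. One searches through all functions $\varphi$ and all multiples until the sets $U_\varphi$ found cover $\Sigma^s$. This is a decidable question about rational linear inequalities, and the proof above shows that the search stops.
\end{proof}

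\section{A converse for curves, and optimality}\label{secopt}

In this section $K=\Q$. We say that \eqref{eqmain} \emph{fails with $s$ places} if, for every proper closed subset $Z$ and every $C$, it is violated by some triple $(L,S,P)$ with $|S|\le s$ and $P\notin Z$.

\begin{thm}\label{thmopt}
$(a)$ Let $n,s\ge2$ and $e\ge1$. Take $s+n-1$ hyperplanes in general position in $\P^n$, each repeated $e$ times, and $Y=\emptyset$. Then \eqref{eqmain} fails with $s$ places.

$(b)$ Let $n\ge3$ and $m\ge2$. There are $(n-1)m$ hyperplanes in $\P^n$ and a closed subset $Y$, with $e_Y=1$ and $m_Y=m$, for which \eqref{eqmain} fails with $n-1$ places.

$(c)$ Let $n\ge3$. There are $2n-1$ smooth very ample divisors with normal crossings on $(\P^1)^n$ for which, with $Y=\emptyset$, \eqref{eqmain} fails with two places.
\end{thm}

\begin{rem}
Part $(a)$ shows that the coefficient $e_Y$ of $|S|$ cannot be lowered, and that $c(n)\ge n$. Part $(b)$ shows that the additive term in $(i)$ must exceed $(n-1)(m_Y-1)$. Part $(c)$ gives $c(n)\ge2n-2$.

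These statements concern \textbf{(R1)}. We do not know whether \eqref{eqguess} suffices for \textbf{(R2)} for divisors in general position. A term of order $n$ is needed there too: the $\Z[1/2]$-points of the complement of the $n+1$ coordinate hyperplanes of $\P^n$ are Zariski dense.
\end{rem}

The required points come from the following converse to Runge's method.

\begin{prop}\label{propcurves}
Let $\Gamma$ be a smooth, projective, geometrically irreducible curve over $\Q$, and let $Q_1,\dots,Q_s$ be distinct closed points, with $s\ge2$. There are infinitely many $P\in\Gamma(\Qb)$ of bounded degree, and sets $S_P$ of at most $s$ places of $\Q(P)$, such that $\sum_{w\notin S_P}\nu_w\lambda_{Q_1+\dots+Q_s,w}(P)$ is bounded.
\end{prop}

\begin{proof}
Let $k_j$ be the residue field of $Q_j$. Choose functions $g_1,\dots,g_d\in\Q(\Gamma)$, regular at the $Q_j$, whose values there form a $\Z$-basis of $\prod_j\Ocal_{k_j}$.

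Let $R$ be large. By the prime ideal theorem for the principal class and by Dirichlet's unit theorem, there are $\varpi_j\in\Ocal_{k_j}$ of norm $\pm p_j$, with $p_1,\dots,p_s$ distinct primes, all of whose conjugates have absolute value $\asymp R$. Let $f=\sum_ix_ig_i$ be the combination with $f(Q_j)=\varpi_j$ for all $j$. Its coefficients are integers of size $O(R)$.

As $s\ge2$, the function $f$ is not constant, and two such functions built with disjoint sets of primes are not proportional. Their polar divisors are bounded by a fixed divisor. So their zeros $P$ have bounded degree and, as $R\to\infty$, are infinite in number.

There is an $M_\Q$-constant such that, for every geometric point $Q$ above one of the $Q_j$ and every place $w$ of $\Qb$,
\[
\lambda_{Q,w}(P)>c_w\quad\Longrightarrow\quad\max_i|g_i(P)-g_i(Q)|_w\le\exp(c_w-\lambda_{Q,w}(P)).
\]
Now $f(Q)=\sum_ix_i(g_i(Q)-g_i(P))$. At the archimedean places $|f(Q)|_w\asymp R$, and at the finite places not above $p_1\cdots p_s$ the number $f(Q)$ is a unit. At all these places, $\lambda_{Q,w}(P)$ is therefore bounded by an $M_\Q$-constant independent of $R$.

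Let $p=p_j$. As $R$ is large, $p$ is unramified in $k_j$, all the data have good reduction at $p$, and $c_p=0$. Above $p$, the inequality $\lambda_{Q,w}(P)>0$ forces $P$ to be in the residue disc of $Q$, and $|f(Q)|_w<1$. Exactly one point $Q\in\Gamma(\Qb_p)$ above $Q_1,\dots,Q_s$ has $|f(Q)|_p<1$. It is defined over $\Q_p$, and $f(Q)$ has valuation $1$. On its residue disc, $f$ is a series in $\Z_p[[z]]$ with constant term $f(Q)$. By Weierstrass preparation, the zeros of $f$ in this disc, if any, are the roots of an Eisenstein polynomial. They are conjugate over $\Q_p$, so at most one place of $\Q(P)$ above $p_j$ contributes. We take these places for $S_P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmopt}]
By Northcott's theorem, the points of Proposition \ref{propcurves} have unbounded height. So for $(a)$ and $(b)$ it suffices to find, through a general rational point, a line which avoids $Y$ and meets $D$ in the stated number of points.

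$(a)$ Take the lines through the common point of $n$ of the distinct hyperplanes.

$(b)$ Fix a line $\ell_0$, hyperplanes $\Pi_1,\dots,\Pi_{n-1}$ cutting it out, and distinct points $x_1,\dots,x_{n-1}\in\ell_0$. Choose linear spaces $\Lambda_j\subset\Pi_j$, of codimension two in $\P^n$, with $\Lambda_j\cap\ell_0=\{x_j\}$. Take $m$ general hyperplanes through each $\Lambda_j$, and let $Y$ be the set of points lying on more than $m$ of these hyperplanes.

For a general point $x$, the hyperplanes spanned by $x$ and the $\Lambda_j$ cut out a line. It meets $D$ only at its intersections with the $\Lambda_j$. These $n-1$ points are distinct, as they are for $\ell_0$. Each of them lies on exactly $m$ hyperplanes, so the line avoids $Y$.

\medskip
$(c)$ We construct a family of surfaces on which all but two of the boundary curves can be contracted numerically.

Let $H_1,\dots,H_n$ be the standard classes on $X=(\P^1)^n$, and let $H=\sum_iH_i$. We take $h$ attached to $H$. For a large integer $b$, consider the very ample classes
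\[
G_i=b(H_i+H_n)+H\quad(i<n),\qquad G_n=b(2n-1)H_n+H.
\]
Choose general sections $\sigma_i,\sigma'_i$ of $G_i$ for $i<n$, and $\sigma_n$ of $G_n$. Their zero divisors $D_i,D'_i$ are our $2n-1$ divisors. By Hilbert's irreducibility theorem, we may assume that they are defined over $\Q$ and that $D_1\cap\dots\cap D_n$ is a single closed point.

For $c\in(\Q^*)^{n-1}$, let $V_c\subset X\times\P^1$ be defined by
\[
\sigma_i\,t_0=c_i\,\sigma'_i\,t_1\qquad(1\le i<n).
\]
On $V_c$, consider
\[
B_0=\{t_1=0\},\quad B_\infty=\{t_0=0\},\quad B_i=\{\sigma_i=\sigma'_i=0\}\ \ (0<i<n),\quad B_n=\{\sigma_n=0\}.
\]
By Bertini's theorem, for general $c$ the surface $V_c$ is smooth and geometrically irreducible, and so are these curves. For $0<i<n$ we use here that $D_i\cap D_i'$ is irreducible, as $n\ge3$.

For $i<n$, the pullbacks of $D_i$ and $D'_i$ are $B_0+B_i$ and $B_\infty+B_i$. The pullback of $D_n$ is $B_n$. If $T$ is the class of a point of the last factor $\P^1$, the classes of $B_0$, $B_i$ and $B_n$ are $T$, $G_i-T$ and $G_n$. The curves $B_0$ and $B_n$ meet transversally in one closed point, of degree $G_1\cdots G_n$, which lies on none of the other curves.

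Let $V$ be the blow-up of $V_c$ at this point, $E$ the exceptional divisor and $\psi:V\to X$ the projection. We keep the same names for the strict transforms and put $B=B_0+B_1+\dots+B_n$. Then $\psi^*D$ is supported on $B\cup E\cup B_\infty$, and the curves $E$ and $B_\infty$ are disjoint and irreducible over $\Q$.

We claim that the intersection matrix of $B_0,\dots,B_n$ on $V$ is negative definite for large $b$. Its entries are homogeneous polynomials of degree $n$ in $G_1,\dots,G_n$. After division by $b^n$, they tend to their values at $G_i=H_i+H_n$ and $G_n=(2n-1)H_n$. To compute these, put $\langle\alpha,\beta\rangle=\alpha\cdot\beta\cdot\prod_{i<n}(H_i+H_n+T)$. The classes $H_1,\dots,H_n,T$ have square zero, and for distinct $i,l<n$,
\[
\langle T,H_n\rangle=\langle H_i,T\rangle=\langle H_i,H_n\rangle=1,\qquad\langle H_i,H_l\rangle=2.
\]
The limit of $G_1\cdots G_n/b^n$ is $2n-1$. So the limit values are
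\[
B_0^2=B_n^2=-(2n-1),\qquad B_i^2=-2,\qquad B_0\cdot B_i=2\qquad(0<i<n),
\]
and all the other products are zero. The limit quadratic form is
\[
-x_0^2-2\sum_{0<i<n}(x_i-x_0)^2-(2n-1)x_n^2,
\]
which proves the claim. We fix such a $b$.

Now let $Z$ and $C$ be given. The images of the $V_c$ sweep out a dense subset of $X$, so we can fix a general $c$ with $\psi(V)\not\subset Z$. Let $A$ be an ample divisor on $V$. By negative definiteness, there is an effective $\Q$-divisor $A'$ supported on $B$ with $(A+A')\cdot B_i=0$ for $0\le i\le n$. Then $A+A'$ is nef. For rational $\eps>0$, the divisor $A_\eps=(1+\eps)A+A'$ is therefore ample, and
\[
A_\eps\cdot B=\eps\,A\cdot B,\qquad A_\eps\cdot\psi^*H\ge A\cdot\psi^*H>0.
\]
By the theorems of Bertini and Hilbert, a very ample multiple of $A_\eps$ has a smooth geometrically irreducible member $\Gamma$ over $\Q$, not contained in $\psi^{-1}(Z\cup D)$, which meets each of $E$ and $B_\infty$ in a single closed point.

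Apply Proposition \ref{propcurves} to these two closed points. We get points $P\in\Gamma(\Qb)$ with $h(\psi(P))\to\infty$ and $|S_P|\le2$, such that
\[
N_{S_P}(\psi(P))\le C_V\,h_B(P)+O(1).
\]
Here $h_B$ is a height attached to $B$, and $C_V$ is the largest multiplicity in $\psi^*D$. By quasi-equivalence of heights on $\Gamma$, the ratio $h_B(P)/h(\psi(P))$ tends to
\[
\frac{A_\eps\cdot B}{A_\eps\cdot\psi^*H}\le\eps\,\frac{A\cdot B}{A\cdot\psi^*H}.
\]
For $\eps$ small enough, all but finitely many of the points $\psi(P)$ thus lie outside $Z$ and violate \eqref{eqmain}.
\end{proof}

\end{document}
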